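\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Chemotaxis with a noisy biochemical pathway: the fractional Keller--Segel limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the population equation for run-and-tumble bacteria that have a noisy signalling pathway and respond to a chemical signal $S$, either imposed or produced by the cells. For slow adaptation and strong noise, the kinetic model converges to
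\[
\p_t\rho+\nu\big(-\dv(e^{S}\nabla)\big)^{\alpha}\big(e^{-\alpha S}\rho\big)=0,\qquad 0<\alpha<1,
\]
coupled with the parabolic equation for $S$. Convergence holds in dimensions $d\le3$ on the whole lifespan of the limit. It covers the standard \emph{E.~coli} pathway with white methylation noise, and the Ornstein--Uhlenbeck model of Tu and Grinstein. The signal acts on the long jumps themselves, and the local drift of the usual fractional Keller--Segel model does not appear. We also prove that, for every $\alpha$, the limit system is globally solvable in dimension one and has a critical mass in dimension two.
\end{abstract}
\maketitle

\noindent 2020 \textit{Mathematics Subject Classification.} 35B25; 35R11; 35Q92; 82C40; 92C17.\\
\textit{Keywords and phrases.} Kinetic equations; chemotaxis; intracellular noise; fractional diffusion; extension problem; critical mass.

\section*{Introduction}

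A swimming bacterium regulates its tumbling rate through a signalling pathway that adapts slowly to the environment. Kinetic equations with an internal variable describe this mechanism. Without noise, their macroscopic limits are Keller--Segel equations, possibly flux-limited \cite{EO,PSTY}. Real pathways fluctuate, however. The fluctuations produce broad distributions of run times \cite{Kor,TG}, and in simulations they change the chemotactic drift \cite{FSWT}.

Perthame, Sun and Tang \cite{PST} proposed that pathway noise leads to fractional diffusion, although the speed of the cells is bounded. Their model has no chemical signal, and its coefficients are specific powers of the internal variable. They left two questions open: what happens for more general noise, and what noise does to chemotactic transport when a signal is present. The later works \cite{STX,XSZT} treat other pathways, again without a signal. Noise and signal appear together in \cite{PTV}, but there the limit is another kinetic equation.

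In this paper we address both questions. We consider
\begin{gather}
\e^{s}\theta\,\p_tq+\e\,v\cdot\nabla_xq-\e^s\p_m\big(D_0(\p_mq+b_0q)\big)=\Lambda\,(\av q-q),\label{phys}\\
\p_tS-\Delta S+S=\kappa\rho+h,\qquad \rho=\int_\R\av q\,dm .\label{sig}
\end{gather}
Here $q(t,x,v,m)$ is the density of cells with velocity $v$ and methylation level $-m$, and $\av\cdot$ is the velocity average. The noise intensity $D_0$, the adaptation rate $D_0b_0$ and the tumbling rate $\Lambda$ are evaluated at $z=m+S(t,x)$. We write $b_0=-Q_0'/Q_0$, where the probability density $Q_0$ is the equilibrium law of $z$. The choice $\kappa=0$ allows any smooth imposed signal, and $\kappa>0$ describes cells that secrete the attractant. The scaling is
\begin{equation}\label{scal}
1<s<2,\qquad \ell=(2-s)\log\frac1\e,\qquad \theta=Q_0(\ell).
\end{equation}
We assume that, near $z=\ell$, the rate $\Lambda$ is close to $e^{-z}$ and $b_0$ is close to a number $\alpha\in(0,1)$. We prove that $(\rho,S)$ then converges to the solution of \eqref{sig} and
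\begin{equation}\label{lim}
\p_t\rho+\nu A_S^{\alpha}\big(e^{-\alpha S}\rho\big)=0,\qquad A_S=-\dv(e^S\nabla\,\cdot\,),\qquad \nu=\frac{\Gamma(1-\alpha)}{\Gamma(\alpha)} .
\end{equation}
For constant $S$ this is the fractional heat equation of order $2\alpha$. For $\alpha=1$, the operator in \eqref{lim} is the Keller--Segel operator $-\dv(\nabla\rho-\rho\nabla S)$.

The mechanism is as follows. A cell at level $z$ has diffusivity $\e^2e^z$, and it stays near that level for a time $\e^{-s}$. It therefore travels a macroscopic distance only when the noise takes it to $z\approx\ell$. The proportion of cells at this level is of order $\theta$. With $m$ measured from $\ell$, their density is close to $\theta e^{-\alpha m}U(t,x,m)$, where
\begin{equation}\label{ext}
\p_m(e^{-\alpha m}\p_mU)=e^{(1-\alpha)m}A_SU,\qquad U|_{m=-\infty}=e^{-\alpha S}\rho .
\end{equation}
This is the Caffarelli--Silvestre extension problem \cite{CS,StT}, with the methylation level as the additional variable. A long jump is thus a burst of unusually long runs, during which the cell keeps sensing the signal.

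To our knowledge, \eqref{lim} is new. Fractional chemotaxis is usually modelled, following Escudero \cite{Es}, by
\begin{equation}\label{esc}
\p_t\rho+(-\Delta)^\alpha\rho+\dv(\rho\nabla S)=0 .
\end{equation}
Equations with such a local drift have been derived from kinetic models in which heavy tails are prescribed, either for the velocities \cite{AS,BNU} or for the run times \cite{EGP}. The two models behave differently. With elliptic coupling on $\R^d$, solutions of \eqref{esc} can blow up in dimension one when $2\alpha<1$ \cite{BC}, and with arbitrarily small mass in dimension two \cite{BK}. In contrast, \eqref{lim} has the equilibria $ce^{\alpha S}$ and the free energy of the classical Keller--Segel system. We prove that its solutions are global in dimension one, and that $8\pi/(\alpha\kappa)$ is a critical mass in dimension two.

The main difficulty in the derivation is that a signal of order one leaves no explicit invariant density. The local equilibrium is not a suitable substitute for cells with long runs. We use a relative entropy whose reference density follows the signal for ordinary cells and ignores it for those with long runs. The resulting $L^p$ bounds need only half a time derivative of $S$, which allows us to close the nonlinear problem. An extension problem was obtained from a kinetic equation by Bardos, Golse and Moyano \cite{BGM}, in a physical half-space. Our use of the div--curl lemma follows \cite{GP}. We do not use the theorems of \cite{PST,STX}.\footnote{Their proofs test the equation with a weight $\chi_0$ satisfying $DQ_0\chi_0'=1$. Integration by parts then leaves the difference of the end values of $q/Q_0$, with a large prefactor, and we do not see how to discard this term.}

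Section~\ref{s1} contains the assumptions and the two theorems, and Section~\ref{s2} the a priori bounds. We pass to the limit in Section~\ref{s3} and study the limit system in Section~\ref{s4}.

\section{Assumptions and main results}\label{s1}

We take $x\in\T^d=\R^d/\mathbb Z^d$ with $d\le3$. The velocity set $\VV$ is the sphere of radius $\sqrt d$ with its uniform probability measure, so that $\av v=0$ and $\av{v\otimes v}=\mathrm{Id}$. We shift $m$ by $\ell$ and put
\[
\eta=\e^{s-1},\quad Q(y)=\frac{Q_0(y+\ell)}{\theta},\quad b=-\frac{Q'}Q,\quad D(y)=D_0(y+\ell),\quad \lambda(y)=e^\ell\Lambda(y+\ell).
\]
Then $Q(0)=1$, $\theta Q$ is a probability density, and \eqref{phys} becomes
\begin{equation}\label{kin}
\theta\,\p_tq+\eta^{-1}v\cdot\nabla_xq=\p_m\big(D(\p_mq+bq)\big)+\eta^{-2}\lambda\,(\av q-q),
\end{equation}
with coefficients evaluated at $y=m+S(t,x)$. All the coefficients depend on $\e$.

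\medskip\noindent{\bf Assumptions on the coefficients.}
For each $\e$, the functions $D$ and $\lambda$ are positive, bounded and Lipschitz. There are constants $\alpha,\alpha'\in(0,1)$ and $L\ge1$ such that the following hold as $\e\to0$.
\begin{itemize}
\item[(A1)] $b(0)\to\alpha$, and $\sup_{y>-r}|b'|\to0$ for every $r$. Moreover $D\to1$ and $\lambda\to e^{-y}$ locally uniformly.
\item[(A2)] $|b'|\le L$ and $L^{-1}\le D\le L$ on $\R$, and $b\ge L^{-1}$ for $y\ge0$. Uniformly for $y\le0$,
\[
Q(y)\le Le^{-\alpha'y},\qquad 1/\lambda(y)\le Le^y+o(\theta).
\]
\item[(A3)] With $\bar g=\theta\int Qg$, the Poincar\'e inequality $\int Q(g-\bar g)^2\le P\int Q|g'|^2$ holds with a constant $P=P_\e$ such that $\theta P\to0$ and $P\|b'\|_\infty\le L$.
\end{itemize}
By (A1), $Q\to e^{-\alpha y}$ locally uniformly, and hence $\theta\to0$.

\medskip\noindent{\bf Example 1: a fixed pathway with saturating adaptation.}
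Let $b_0,D_0,\Lambda$ be Lipschitz and independent of $\e$. Let $D_0,\Lambda$ be positive and bounded, with $\inf D_0>0$ and $\inf_{z\le0}\Lambda>0$. Assume $\limsup_{z\to-\infty}b_0<0$ and
\[
b_0\to\alpha\in(0,1),\qquad b_0'\to0,\qquad D_0\to1,\qquad e^z\Lambda\to1\qquad(z\to+\infty).
\]
Then $\theta=\e^{\alpha(2-s)+o(1)}$ and $1/\lambda\le C(e^y+e^{-\ell})$, with $e^{-\ell}=o(\theta)$. The bound on $Q$ holds for any $\alpha'\in(\alpha,1)$, because $Q_0e^{\alpha'z}$ is bounded on the left and eventually increases to infinity. The constant $P$ is finite by Muckenhoupt's criterion \cite{Muc}, and it does not depend on $\e$. So (A1)--(A3) hold.

The standard \emph{E.~coli} pathway (see \cite{JOT,STX}), with white methylation noise and no rotational diffusion, is of this form. In terms of the receptor activity $a$ and the Hill coefficient $H$, it reads
\[
a=(1+e^{z/H})^{-1},\qquad b_0=\alpha(1-a/a_0),\qquad D_0=1,\qquad \Lambda=a^H,\qquad 0<a_0<1 .
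\]
Here $\alpha$ is the saturated methylation rate divided by the diffusivity of the noise, so $\alpha<1$ means strong noise. The coefficient of $\p_t$ in \eqref{phys} is of order $\e^{1+\mu}$, with $1+\mu=s+\alpha(2-s)$. This is the scaling of \cite{PST}, and every pair $1<s<1+\mu<2$ is reached.

\medskip\noindent{\bf Example 2: Ornstein--Uhlenbeck noise \cite{TG}.}
Let $Q_0$ be the centred Gaussian of variance $\sigma^2=\ell/\alpha$, let $D_0=1$, and let $\Lambda$ be as above, for instance $\Lambda=\min(1,e^{-z})$. Then
\[
b=\alpha+y/\sigma^2,\qquad Q\le e^{-\alpha y},\qquad P=\sigma^2,\qquad \theta=(2\pi\sigma^2)^{-1/2}e^{-\alpha\ell/2},
\]
and (A1)--(A3) hold again. The variance needs to grow only like $\log(1/\e)$.

\medskip\noindent{\bf Assumptions on the data.}
Let $\kappa\in\R$, let $h$ be bounded on bounded time intervals, and let $S(0)=S^0\in C^2(\T^d)$. For some constant $B$, we assume
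\begin{equation}\label{data}
0\le q_\e(0)\le B\,\theta Q(m+S^0),\qquad \rho_\e(0)\rightharpoonup\rho^0\ \text{ weakly-$*$ in }L^\infty .
\end{equation}
The data need not be at local equilibrium.

\medskip\noindent{\bf Solutions of the limit system.}
For bounded $S$, the operator $A_S$ is self-adjoint on $L^2(\T^d)$, and its powers are defined spectrally. The form $\fa_S(n,\varphi)=\nu\int A_S^{\alpha/2}n\,A_S^{\alpha/2}\varphi$ has domain $H^\alpha$, by Lemma~\ref{lext} below. A \emph{regular solution} on $[0,T]$ is a pair $(\rho,S)$ with the given data such that
\[
0\le\rho\in L^\infty(0,T;L^p)\ \text{ for all }p<\infty,\qquad \rho\in L^2(0,T;H^\alpha)\cap H^1(0,T;H^{-\alpha}),
\]
$S$ solves \eqref{sig}, and $\int\varphi\,\p_t\rho+\fa_S(e^{-\alpha S}\rho,\varphi)=0$ for a.e.\ $t$ and all $\varphi\in H^\alpha$.

\begin{thm}\label{t1}
Assume {\rm(A1)--(A3)} and \eqref{data}. The system \eqref{lim}, \eqref{sig} has a unique regular solution on a maximal interval $[0,T^*)$, with $T^*>0$. For every $T<T^*$ and all small $\e$, the solution $(q_\e,S_\e)$ of \eqref{kin}, \eqref{sig} exists on $[0,T]$. As $\e\to0$,
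\begin{gather*}
S_\e\to S\ \text{ in }C([0,T];C^1(\T^d)),\qquad \rho_\e\to\rho\ \text{ in }L^p((0,T)\times\T^d)\ \text{ for all }p<\infty,\\
q_\e-\rho\,\theta Q(m+S)\to0\ \text{ in }L^1((0,T)\times\T^d\times\VV\times\R).
\end{gather*}
If $\kappa=0$, then $T^*=\infty$. If $T^*<\infty$, then $\sup_{t<T^*}\|\rho(t)\|_p=\infty$ for every $p>d$.
\end{thm}

\begin{thm}\label{t2}
Let $0<\alpha<1$, $\kappa>0$, $h=0$ and $M=\int\rho^0>0$.
\begin{itemize}
\item[(i)] If $d=1$, or if $d=2$ and $\alpha\kappa M<8\pi$, then $T^*=\infty$ and $S$ is bounded on $[0,\infty)\times\T^d$. In particular, the kinetic limit holds on every time interval.
\item[(ii)] If $d=2$, $\alpha\kappa M>8\pi$ and $\alpha\kappa M\notin8\pi\mathbb N$, there are smooth data of mass $M$ for which $S$ is unbounded on $[0,T^*)\times\T^2$.
\end{itemize}
\end{thm}

\section{Estimates and a priori bounds}\label{s2}

\subsection{Inequalities in the internal variable}

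\begin{lem}\label{l1d}
Let $i(g)=\int Q|g'|^2$ and $e(g)=\theta\int Qg^2$. Given $r>0$, for small $\e$ we have $b\ge c_0:=\min(\alpha/2,1/L)$ on $[-r,\infty)$, and
\begin{align}
\int b^2Q(g-\bar g)^2&\le C\,i(g),\label{w1}\\
\int_{y>-r}b^2Qg^2&\le C\,i(g)+C_r\,e(g),\label{w2}\\
\int_{y<-r}b^2(e^y+\theta)Qg^2&\le C(e^{-r}+\theta)\,i(g)+C\,e(g),\label{w3}
\end{align}
where $C$ does not depend on $r$ or $\e$. Moreover, for $k\in\R$,
\begin{equation}\label{w4}
\Big|\log\frac{Q(y+k)}{Q(y)}+kb(y)\Big|\le\frac{Lk^2}2,\qquad \theta\int Qe^{kb}\le e^{Lk^2/2}.
\end{equation}
\end{lem}

\begin{proof}
For compactly supported $g$, we have $\int b^2Qg^2=\int b'Qg^2+2\int bQgg'$. Hence
\begin{equation}\label{w0}
\int b^2Qg^2\le2\|b'\|_\infty\int Qg^2+4\,i(g),
\end{equation}
and the general case follows by truncation. Applying this to $g-\bar g$ and using (A3) gives \eqref{w1}.

By (A1) and (A2), $\int_{y>-r}b^2Q\le C_r$ and $\int_{y<0}b^2e^yQ\le C$. We write $g=(g-\bar g)+\bar g$ and use $\bar g^2\le e(g)$. This gives \eqref{w2} and the part of \eqref{w3} that contains $e^y$. The part that contains $\theta$ follows from \eqref{w0}.

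The first inequality in \eqref{w4} is Taylor's formula. It implies $Q(y)e^{kb(y)}\le e^{Lk^2/2}Q(y-k)$, which gives the second.
\end{proof}

\subsection{The Cauchy problem and the signal}

Let $G_\tau$ be the kernel of $e^{\tau(\Delta-1)}$ on $\T^d$. We measure the signal by
\[
\|S\|_T=\sup_{t\le T}\|S(t)\|_{W^{1,\infty}}+\sup_{t<t'\le T}\frac{\|S(t')-S(t)\|_\infty}{|t'-t|^{1/2}} .
\]

\begin{lem}\label{lheat}
Let $p>d$, $T\le T_1$ and $\sup_{t\le T}\|\rho(t)\|_p\le K$. The corresponding solutions of \eqref{sig} form a precompact set for $\|\cdot\|_T$. There are $\gamma>0$ and $C$, depending only on $p,K,T_1$ and the data, such that
\begin{equation}\label{incr}
\|S\|_{t'}\le\|S\|_t+C(t'-t)^\gamma,\qquad 0\le t\le t'\le T .
\end{equation}
\end{lem}

\begin{proof}
Let $0<2\gamma<1-d/p$. We use Duhamel's formula and the bounds $\|\nabla^kG_\tau\|_{p'}\le C\tau^{-k/2-d/(2p)}$. They show that $S$ is bounded in $C^{1/2+\gamma}_tC_x$ and that $\nabla S$ is bounded in $C^\gamma_{t,x}$. Both claims follow.
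\end{proof}

\begin{lem}\label{lcauchy}
For fixed $\e$, the system \eqref{kin}, \eqref{sig} has a unique maximal solution such that, on compact time intervals, $g=q/Q(m)$ satisfies
\[
0\le g\in L^\infty_tL^p(Q\,dx\,dv\,dm)\ \text{ for all }p<\infty,\qquad \p_mg\in L^2_tL^2(Q\,dx\,dv\,dm).
\]
It can be continued as long as $S$ remains bounded.
\end{lem}

\begin{proof}
The initial datum has this integrability by \eqref{w4}. For a given bounded $S$, the equation is
\[
\theta\p_tg+\eta^{-1}v\cdot\nabla g=Q^{-1}\p_m\big(DQ(\p_mg+\beta_0g)\big)+\eta^{-2}\lambda(\av g-g),
\]
where $Q=Q(m)$ and $\beta_0=b(m+S)-b(m)$ is bounded. Lions' variational theorem gives a solution, as in \cite{De}. Mollification in $(t,x)$ commutes with the left side, which justifies the chain rule. The tumbling operator is dissipative for every convex function of $g$. Testing with $g$, its negative part and its truncated powers gives uniqueness, positivity and the stated bounds, with constants that depend on $S$ only through $\|S\|_\infty$.

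Since $b,D,\lambda$ are Lipschitz, the $L^2$ estimate for two signals gives $\|\rho_1-\rho_2\|_{L^\infty_tL^2}\le C_\e\|S_1-S_2\|_\infty$. Equation \eqref{sig} maps sources in $L^\infty(0,T;L^2)$ to $L^\infty$ with norm at most $CT^{1-d/4}$. The contraction principle concludes the proof.
\end{proof}

\subsection{Relative entropy estimates}

Suppose that $\|S\|_T\le N$, with $N\ge1$. Extend $S$ by $S^0$ to negative times, and let $\tilde S(t)=\theta^{-1}\int_{t-\theta}^tS$. Then
\begin{equation}\label{St}
|\tilde S|,\ |\nabla\tilde S|\le N,\qquad |S-\tilde S|\le N\theta^{1/2},\qquad |\p_t\tilde S|\le N\theta^{-1/2}.
\end{equation}
For $R\ge2N$, let $\chi(m)$ be equal to $1$ for $m\le-2R$, to $0$ for $m\ge-R$, and affine in between. We define
\begin{equation}\label{W}
Y=m+\chi(m)\tilde S(t,x),\qquad W=Q(Y),\qquad u=\frac q{\theta W}.
\end{equation}
We have $\frac12\le\p_mY\le\frac32$. Thus $\theta\int W\,dm\le2$, and Lemma~\ref{l1d} can be applied in the variable $Y$ at the cost of absolute constants. For $p\ge2$ and $g=u^{p/2}$, we set
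\[
E=\theta\int Wg^2,\qquad I=\int W|\p_mg|^2,\qquad J=\eta^{-2}\int\lambda W(g-\av g)^2,
\]
where the integrals are taken in $(x,v,m)$.

\begin{prop}\label{pent}
Given $p\ge2$, $N$ and $T_1$, there are $R$, $C$ and $\e_0$ with the following property. If $\e<\e_0$, $T\le T_1$ and $\|S\|_T\le N$, then
\begin{equation}\label{ent}
\sup_{t\le T}E+\int_0^T(I+J)\,dt\le C,\qquad \sup_{t\le T}\|\rho_\e(t)\|_p\le C .
\end{equation}
\end{prop}

\begin{proof}
Let $\beta=b(y)-b(Y)\p_mY$, where $y=m+S$. Equation \eqref{kin} reads
\begin{equation}\label{equ}
\theta\p_t(Wu)+\eta^{-1}v\cdot\nabla(Wu)=\p_m\big(DW(\p_mu+\beta u)\big)+\eta^{-2}\lambda W(\av u-u).
\end{equation}
We multiply by $pu^{p-1}$ and integrate. By Lemma~\ref{lcauchy} and \eqref{w4}, for fixed $\e$ we have $u\in L^\infty_tL^k(W)$ for every $k<\infty$, even with polynomial weights in $b$. The computation is therefore justified by truncating the power and cutting off in $m$. We use
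\[
\av{(u-\av u)u^{p-1}}\ge\frac{4(p-1)}{p^2}\av{(g-\av g)^2}
\]
and obtain
\begin{equation}\label{dE}
\frac{dE}{dt}+c(I+J)\le C\Big(\int W\beta^2g^2+\eta^{-1}\Big|\int v\cdot\nabla W\,g^2\Big|+\theta\Big|\int\p_tW\,g^2\Big|\Big).
\end{equation}
Constants without a subscript $R$ are independent of $R$ and $\e$. We estimate the three terms in turn.

\emph{The mismatch in the adaptation.} For $m<-2R$, \eqref{St} gives $|\beta|\le LN\theta^{1/2}$, and the contribution is at most $CE$. For $m>-2R$, both $y$ and $Y$ exceed $-3R$. By (A1) and $b\ge c_0$, for small $\e$,
\[
|\beta|\le2N\sup_{y>-3R}|b'|+\frac NR|b(Y)|\le\frac{2N}R|b(Y)|.
\]
Hence \eqref{w2} yields
\[
\int W\beta^2g^2\le CR^{-2}I+C_RE .
\]

\emph{The transport term.} The gradient $\nabla W=-b(Y)W\chi\nabla\tilde S$ vanishes for $m>-R$. For $m<-R$, we have $Y<-R$ and $y\le0$, so that $1/\lambda(y)\le C(e^Y+\theta)$ by (A2). Since $\av v=0$,
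\[
|\av{vg^2}|\le2\sqrt d\,\av{(g-\av g)^2}^{1/2}\av{g^2}^{1/2}.
\]
For any $\delta>0$, Young's inequality and \eqref{w3} give
\[
\eta^{-1}\Big|\int v\cdot\nabla W\,g^2\Big|\le\delta J+C_\delta\int_{m<-R}\frac{b(Y)^2W}{\lambda}g^2\le\delta J+C_\delta(e^{-R}+\theta)I+C_\delta E .
\]

\emph{The time derivative.} For fixed $(t,x,v)$,
\[
\int\p_tW\,g^2\,dm=\p_t\tilde S\int\frac{\chi}{\p_mY}\,Q'(Y)g^2\,dY .
\]
The factor $\chi/\p_mY$ is bounded, and it equals $1$ for $m<-2R$. We replace it by $1$ and use $\int Q'g^2\,dY=-2\int Qg\,\p_Yg\,dY$. The error is supported in $Y>-3R$, where $|b|\le b^2/c_0$. By \eqref{St} and \eqref{w2},
\[
\theta\Big|\int\p_tW\,g^2\Big|\le CE^{1/2}I^{1/2}+\theta^{1/2}(CI+C_RE).
\]

We choose $\delta$ small, then $R$ large, then $\e_0$ small. Inequality \eqref{dE} becomes $E'+\frac c2(I+J)\le C_RE$. By \eqref{data} and \eqref{w4}, $u(0)\le Ce^{N|b(Y)|}$, and hence $E(0)\le C$. Gronwall's lemma gives the first bound in \eqref{ent}. The second follows from H\"older's inequality, which gives $\|\rho_\e\|_p^p\le2^{p-1}E$.
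\end{proof}

\subsection{The extension problem}

For $S\in L^\infty(\T^d)$, let
\[
\cE_S(U,\Phi)=\int_{\T^d\times\R}e^{-\alpha m}\big(\p_mU\,\p_m\Phi+e^{m+S}\,\nabla U\cdot\nabla\Phi\big)\,dx\,dm .
\]
Let $\cH$ be the space of $U\in H^1_{\rm loc}$ with $\cE_0(U,U)<\infty$. By the Cauchy--Schwarz inequality, each $U\in\cH$ has a limit in $L^2(\T^d)$ as $m\to-\infty$, which we call its trace. The next lemma is the extension theorem of \cite{CS,StT} in our variables.

\begin{lem}\label{lext}
The traces of $\cH$ form the space $H^\alpha$, which is also the domain of $\fa_S$. For $n\in H^\alpha$, the differential equation in \eqref{ext} has exactly one solution $U\in\cH$ with trace $n$. It satisfies $\int U(x,m)\,dx=\int n$ for all $m$, and
\begin{equation}\label{dtn}
\cE_S(U,\Phi)=\fa_S(n,\varphi)\qquad\text{for every $\Phi\in\cH$ with trace $\varphi$.}
\end{equation}
If $n\ge0$, then $U\ge0$. For signals in a bounded set of $L^\infty$,
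\begin{equation}\label{stab}
\fa_S(n,n)+\|n\|_2^2\asymp\|n\|_{H^\alpha}^2,\qquad |(\fa_{S_1}-\fa_{S_2})(n,\varphi)|\le C\|S_1-S_2\|_\infty\|n\|_{H^\alpha}\|\varphi\|_{H^\alpha}.
\end{equation}
\end{lem}

\begin{proof}
We expand in the eigenfunctions of $A_S$. For an eigenvalue $\mu>0$, the equation is $U''-\alpha U'=\mu e^mU$. Its solutions of finite energy are the multiples of $\psi(\mu e^m)$, where
\[
\psi(\tau)=\frac{2}{\Gamma(\alpha)}\tau^{\alpha/2}K_\alpha(2\sqrt\tau)=1-\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\tau^\alpha+O(\tau)\qquad(\tau\to0).
\]
For $\mu=0$, only constants have finite energy. As $m\to-\infty$, we have $-e^{-\alpha m}\p_m[\psi(\mu e^m)]\to\nu\mu^\alpha$. Integration by parts in each mode gives \eqref{dtn}.

It follows that $\fa_S(n,n)$ is the minimum of $\cE_S(\Phi,\Phi)$ over all $\Phi$ with trace $n$, and that $U$ is the only minimizer. Comparison with $|U|$ gives positivity. The minimum formula also gives $\fa_{S_2}\le e^{\|S_1-S_2\|_\infty}\fa_{S_1}$ as quadratic forms. This identifies the domain of $\fa_S$ with that of $\fa_0$, and proves \eqref{stab}.
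\end{proof}

\section{Asymptotics}\label{s3}

We first pass to the limit under an a priori bound on the signal. This bound is removed in Section~\ref{send}.

\begin{prop}\label{plim}
Suppose that, along a sequence $\e\to0$, the kinetic solutions exist on $[0,T]$ and $\|S_\e\|_T\le N$. Then there are a subsequence and a regular solution $(\rho,S)$ on $[0,T]$ such that $\|S_\e-S\|_T\to0$ and the convergences in Main Theorem~\ref{t1} hold.
\end{prop}

The proof occupies the next three subsections.

\subsection{Weak limits}

By Proposition~\ref{pent} and Lemma~\ref{lheat}, we may assume that $\rho_\e\rightharpoonup\rho$ weakly-$*$ in every $L^\infty_tL^p$, $2\le p<\infty$, and that $\|S_\e-S\|_T\to0$. The limit satisfies \eqref{sig}. We now use \eqref{ent} with $p=2$ and the corresponding $R$. Uniformly on compact ranges of $m$,
\[
W\to W_0=e^{-\alpha(m+\chi S)},\qquad \lambda\to e^{-m-S},\qquad b\to\alpha,\qquad D\to1 .
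\]
On such ranges, \eqref{w2} and \eqref{ent} show that $u_\e$ and $\p_mu_\e$ are bounded in $L^2$, and that $u_\e-\av{u_\e}=O(\eta)$ in $L^2$. After extraction, $u_\e\rightharpoonup u(t,x,m)$. We define
\[
F_\e=\av{q_\e}/\theta=W\av{u_\e},\qquad U=e^{-\alpha\chi S}u .
\]
Then, locally in $L^2$,
\begin{equation}\label{Fl}
F_\e\rightharpoonup e^{-\alpha m}U,\qquad D(\p_mF_\e+bF_\e)\rightharpoonup e^{-\alpha m}\p_mU .
\end{equation}
Lower semicontinuity in $I$ gives $\int e^{-\alpha m}|\p_mU|^2\,dt\,dx\,dm<\infty$.

Let $\bar u_\e(t,x,v)=\theta\int Q(Y)u_\e\,dY$. Since $\p_mY=1$ outside $[-2R,-R]$, we have $\rho_\e-\av{\bar u_\e}=O(\theta)$ in $L^2$. By \eqref{w1} and the bound $b\ge c_0$,
\begin{equation}\label{tr}
\limsup_{\e\to0}\int_{|m|<r}e^{-\alpha m}\big((u_\e-\bar u_\e)^2+(u_\e-\rho_\e)^2\big)\,dt\,dx\,dv\,dm\le C,
\end{equation}
with $C$ independent of $r$. For the second square we used $u_\e-\rho_\e=\av{u_\e-\bar u_\e}+o(1)$, locally in $L^2$. In the limit, $\int e^{-\alpha m}(u-\rho)^2<\infty$. Therefore the trace of $U$ is
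\[
n=e^{-\alpha S}\rho .
\]
Finally, the cells with $m>-r$ carry no mass in the limit. Indeed, for each fixed $r$,
\begin{equation}\label{nomass}
\Big\|\int_{m>-r}\av{q_\e}\,dm\Big\|_{L^\infty_tL^2_x}^2\le\sup_tE\cdot\sup_{t,x}\,\theta\int_{m>-r}W\,dm=O(\theta).
\end{equation}

\subsection{Identifying the flux}

Let $j_\e=\eta^{-1}W\av{vu_\e}$. The velocity average of \eqref{kin} is
\begin{equation}\label{cons}
\p_t\av{q_\e}+\dv j_\e=\p_m\big(D(\p_mF_\e+bF_\e)\big).
\end{equation}
The bound on $J$ gives $\int\lambda W^{-1}|j_\e|^2\le C$, so we may assume $j_\e\rightharpoonup j$ locally in $L^2$. By the Cauchy--Schwarz inequality and (A2), for $r\ge2R$,
\begin{equation}\label{tail}
\Big\|\int_{m<-r}|j_\e|\,dm\Big\|_{L^2_{t,x}}^2\le C\sup_{t,x}\int_{m<-r}\frac W\lambda\,dm\le Ce^{-(1-\alpha')r}+o(1).
\end{equation}
Multiplying \eqref{equ} by $\eta v$ and averaging gives
\begin{equation}\label{mom}
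\nabla F_\e+\lambda j_\e=-\dv\big(W\av{v\otimes v\,(u_\e-\av{u_\e})}\big)-\eta\theta\,\p_t\big(W\av{vu_\e}\big)+\eta\,\p_m\big(DW\av{v(\p_mu_\e+\beta u_\e)}\big).
\end{equation}
Each term on the right is a first derivative of a function that tends to zero locally in $L^2$. Hence
\[
j=-e^{(1-\alpha)m+S}\,\nabla U .
\]
By lower semicontinuity, $\int e^{(1-\alpha)m}|\nabla U|^2<\infty$. Thus $U(t)\in\cH$ for a.e.\ $t$, with energy integrable in time. Lemma~\ref{lext} shows that $n$ belongs to $L^2(0,T;H^\alpha)$. So does $\rho$, because $S$ is Lipschitz in $x$.

Let $\Phi(t,x,m)$ be smooth, zero near $t=T$ and for large $m$, and equal to $\varphi(t,x)$ for $m$ near $-\infty$. We test \eqref{cons} with $\Phi$ and use \eqref{data}, \eqref{Fl}, \eqref{nomass} and \eqref{tail}. This yields
\[
-\int_0^T\!\!\int\rho\,\p_t\varphi-\int\rho^0\varphi(0)+\int_0^T\cE_S(U,\Phi)\,dt=0 .
\]
The case $\varphi=0$ shows that $U(t)$ solves \eqref{ext} for a.e.\ $t$. By \eqref{dtn}, we can then replace $\cE_S(U,\Phi)$ by $\fa_S(n,\varphi)$. In view of \eqref{stab}, $(\rho,S)$ is a regular solution.

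\subsection{Strong convergence}

Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ for $m\le0$ and to $0$ for $m\ge1$. Let $\zeta_r$ be a smooth probability density supported in $(-r-1,-r)$, with $r\ge2R$. We put
\[
\rho^\flat_\e=\int\zeta\av{q_\e}\,dm,\qquad j_\e^\flat=\int\zeta j_\e\,dm,\qquad n_\e^r=\int\zeta_re^{\alpha m}F_\e\,dm .
\]
These functions are bounded in $L^2_{t,x}$. By \eqref{cons}, so is $\p_t\rho_\e^\flat+\dv j_\e^\flat$. By \eqref{mom}, $\nabla_xn^r_\e$ is precompact in $H^{-1}_{\rm loc}((0,T)\times\T^d)$. The div--curl lemma \cite{Mur} therefore applies to the space-time fields $(\rho^\flat_\e,j^\flat_\e)$ and $(n_\e^r,0)$. It shows that $\rho_\e^\flat n_\e^r$ converges in distributions to the product of the weak limits.

On the other hand, \eqref{nomass} and \eqref{tr} give
\[
\|\rho_\e^\flat-\rho_\e\|_2\to0,\qquad \limsup_{\e\to0}\|n^r_\e-e^{-\alpha S}\rho_\e\|_2\le Ce^{-\alpha r/2}.
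\]
Letting $r\to\infty$, we find that $e^{-\alpha S}\rho_\e^2\to e^{-\alpha S}\rho^2$ in distributions. Hence $\rho_\e\to\rho$ in $L^2_{\rm loc}$, and then in every $L^p$ by \eqref{ent}.

It remains to treat $q_\e=\theta Wu_\e$. By (A3), $\theta\int W(u_\e-\bar u_\e)^2\le C\theta P\to0$. Restricting \eqref{tr} to a unit interval near $m=-r$ and letting $r\to\infty$ gives $\bar u_\e-\rho_\e\to0$ in $L^2$. Finally,
\[
\theta\int|W-Q(m+S)|\,dm\le\|\tilde S_\e-S\|_\infty\,\theta\!\int|b|Q+O(\theta)\to0,
\]
since $\theta\int b^2Q\le2L$ by \eqref{w0}. This proves Proposition~\ref{plim}.\qed

\subsection{Uniqueness}

For a regular solution, $S$ is Lipschitz in $x$. By maximal parabolic regularity, $\p_tS\in L^k_{t,x}$ for every $k<\infty$. These properties justify the chain rules below and in Section~\ref{s4}, by averaging $\rho$ in time.

Let $(\rho_1,S_1)$ and $(\rho_2,S_2)$ be regular solutions with the same data. Put
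\[
w_i=e^{-\alpha S_i},\qquad \omega=w_1(\rho_1-\rho_2),\qquad X(t)=\sup_{t'\le t}\|(\rho_1-\rho_2)(t')\|_2^2 .
\]
Since $d\le3$, the heat semigroup gives $\|S_1-S_2\|_{W^{1,4}}\le CX^{1/2}$, and $W^{1,4}\subset L^\infty$. We have
\[
\frac12\frac d{dt}\int w_1(\rho_1-\rho_2)^2+\fa_{S_1}(\omega,\omega)=\frac12\int\p_tw_1(\rho_1-\rho_2)^2-\fa_{S_1}\big((w_1-w_2)\rho_2,\omega\big)-(\fa_{S_1}-\fa_{S_2})(w_2\rho_2,\omega).
\]
With $k=d/\alpha$, the embedding $H^{\alpha/2}\subset L^{2k'}$ bounds the first term on the right by $C\|\p_tS_1\|_k\|\omega\|_2\|\omega\|_{H^\alpha}$. The Gagliardo seminorm gives
\[
\|f\rho_2\|_{H^\alpha}\le C\|f\|_\infty\|\rho_2\|_{H^\alpha}+C\|\nabla f\|_4\|\rho_2\|_4 .
\]
Together with \eqref{stab}, this bounds the other two terms by $CX^{1/2}(1+\|\rho_2\|_{H^\alpha})\|\omega\|_{H^\alpha}$. Absorbing $\|\omega\|_{H^\alpha}$, we obtain
\[
X(t)\le C\int_0^t\big(1+\|\p_tS_1\|_k^2+\|\rho_2\|^2_{H^\alpha}\big)X\,dt' .
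\]
Hence $X=0$.

\subsection{The proof of Main Theorem \ref{t1}}\label{send}

Let $T^*\ge0$ be the supremum of the lifespans of regular solutions. Take a finite $T_0\le T^*$ such that $N_0=\sup_{T<T_0}\|S\|_T$ is finite. If $T_0=0$, we set $N_0=\|S^0\|_{W^{1,\infty}}$. Let $N=N_0+1$. Let $T_\e$ be the supremum of the times $T\le T_0+1$ such that the kinetic solution exists on $[0,T]$ and $\|S_\e\|_T\le N$. We claim that
\begin{equation}\label{claim}
\liminf_{\e\to0}T_\e>T_0 .
\end{equation}

By Lemma~\ref{lcauchy}, the kinetic solution extends beyond $T_\e$. Since $T\mapsto\|S_\e\|_T$ is continuous, either $T_\e=T_0+1$ or $\|S_\e\|_{T_\e}=N$. By Proposition~\ref{pent} with $p=4$, inequality \eqref{incr} holds on $[0,T_\e]$, uniformly for small $\e$.

Suppose that $T_\e\to T'\le T_0$ along a sequence. If $T'=0$, then \eqref{incr} gives $N\le N_0$, which is false. If $T'>0$, take $T''<T'$. Proposition~\ref{plim} and uniqueness give $\|S_\e\|_{T''}\to\|S\|_{T''}\le N_0$. By \eqref{incr},
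\[
N\le N_0+C(T'-T'')^\gamma ,
\]
which is false for $T''$ close to $T'$. This proves \eqref{claim}.

By \eqref{claim} and Proposition~\ref{plim}, a regular solution exists beyond $T_0$, so $T_0<T^*$. By uniqueness, the whole family converges on $[0,T_0]$. The choice $T_0=0$ gives $T^*>0$, and the choice $T_0=T<T^*$ gives the convergence. If $T^*<\infty$, the choice $T_0=T^*$ is impossible, so $\|S\|_T\to\infty$ as $T\to T^*$. By Lemma~\ref{lheat}, this cannot happen if $\kappa=0$, or if $\rho$ is bounded in some $L^p$ with $p>d$.\qed

\section{Global solutions and critical mass}\label{s4}

Throughout this section, $d\le2$, $\kappa>0$ and $h=0$. We write $n=e^{-\alpha S}\rho$ and $Z=\p_tS$, and $U\ge0$ is the extension of $n$. The mass $M$ is conserved, and $S\ge-\|S^0\|_\infty$. The free energy method is classical for the Keller--Segel system \cite{NSY,HW}. Here the dissipation has order $2\alpha<2$, and the usual regularity argument does not apply. We replace it by an estimate on the time variation of $\rho$.

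\subsection{The free energy}

If $\Psi\in C^2([0,\infty))$ is convex and $\Psi''$ is bounded, then \eqref{dtn} with $\Phi=\Psi'(U)$ gives
\begin{equation}\label{chain}
\frac d{dt}\int e^{\alpha S}\Psi(n)+\cE_S\big(U,\Psi'(U)\big)=\alpha\int Ze^{\alpha S}\big(\Psi(n)-n\Psi'(n)\big).
\end{equation}
The second term is nonnegative. We take $\Psi=(n+\delta)\log(n+\delta)-n$ and let $\delta\to0$. We also use $\kappa\int Z\rho=\|Z\|_2^2+\frac12\frac d{dt}\|S\|_{H^1}^2$. The result is
\begin{equation}\label{free}
\cF(t)+\int_0^t\Big(\cD+\frac\alpha\kappa\|Z\|_2^2\Big)=\cF(0),\qquad \cF=\int\rho\log\rho-\alpha\int\rho S+\frac{\alpha}{2\kappa}\|S\|_{H^1}^2,
\end{equation}
where
\[
\cD=\int e^{-\alpha m}\,\frac{|\p_mU|^2+e^{m+S}|\nabla U|^2}{U}\,dx\,dm\ \ge\ 4\,\fa_S(\sqrt n,\sqrt n).
\]

\begin{lem}\label{ltime}
Suppose that $|S|\le\Sigma$ on $[0,T]$. For a.e.\ $t\le T$ and all $\tau>0$,
\begin{equation}\label{time}
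\|G_\tau*\p_t\rho\|_\infty\le Ce^{C\Sigma}\min\big(\cD^{1/2}\tau^{-1-\alpha/2},\ \|n\|_{H^\alpha}\tau^{-(1+\alpha)/2}\big),
\end{equation}
where $C$ depends only on $\alpha$ and $M$.
\end{lem}

\begin{proof}
Let $\varphi=G_\tau(x-\cdot)$, so that $G_\tau*\p_t\rho(x)=-\fa_S(n,\varphi)$. For $d\le2$,
\[
\|\varphi\|_\infty\le C\tau^{-1},\qquad \|\nabla\varphi\|_\infty\le C\tau^{-3/2},\qquad \|\varphi\|_{H^\alpha}\le C\tau^{-(1+\alpha)/2}.
\]
The last inequality and $\fa_S\le e^\Sigma\fa_0$ give the second bound in \eqref{time}.

For the first bound, we use \eqref{dtn} with $\Phi=\varphi\,\zeta(m-\log\tau)$, where $\zeta$ is the cutoff of Section~\ref{s3}. For every $m$, we have $\int U\,dx=\int n\le e^{\alpha\Sigma}M$. Thus
\[
|\fa_S(n,\varphi)|^2\le\cD\int Ue^{-\alpha m}\big(|\p_m\Phi|^2+e^{m+S}|\nabla\Phi|^2\big)\le Ce^{C\Sigma}\,\cD\,\big(\tau^{-\alpha}\|\varphi\|_\infty^2+\tau^{1-\alpha}\|\nabla\varphi\|_\infty^2\big).\qedhere
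\]
\end{proof}

\subsection{A bounded signal prevents blow-up}

\begin{lem}\label{lglob}
If $S$ is bounded on $[0,T^*)\times\T^d$, then $T^*=\infty$.
\end{lem}

\begin{proof}
Suppose that $T^*<\infty$. Since $S$ is bounded, $\cF$ is bounded below, and $\cD\in L^1(0,T^*)$. Differentiating Duhamel's formula gives
\[
Z(t)=G_t*(\Delta S^0-S^0+\kappa\rho^0)+\kappa\int_0^tG_\tau*\p_t\rho(t-\tau)\,d\tau .
\]
For $f\ge0$ extended by zero to negative times, let $f^\sharp(t)=\sup_{r>0}r^{-1}\int_{t-r}^tf$. By the maximal theorem, $\|f^\sharp\|_{L^2(0,t)}\le C\|f\|_{L^2(0,t)}$. We put $\mathsf d=(\cD^{1/2})^\sharp$ and $\mathsf n=(\|n\|_{H^\alpha})^\sharp$.

As in Hedberg's inequality \cite{He}, we split the integral at $\tau_0$. We use the second bound in \eqref{time} for $\tau<\tau_0$ and the first for $\tau>\tau_0$, and then optimize in $\tau_0$:
\begin{equation}\label{Z}
\|Z(t)\|_\infty\le C+C\inf_{\tau_0>0}\big(\tau_0^{(1-\alpha)/2}\mathsf n+\tau_0^{-\alpha/2}\mathsf d\big)\le C+C\,\mathsf d^{1-\alpha}\mathsf n^{\alpha}.
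\end{equation}
For $d\le2$, Nash's inequality and the bound on the mass give $\|n\|_2^{1+\alpha}\le C\|n\|_{H^\alpha}\le C\mathsf n$ for a.e.\ $t$. For any $\delta>0$, it follows that
\[
\|Z\|_\infty\|n\|_2^2\le C\|n\|_2^2+C(\mathsf d\|n\|_2)^{1-\alpha}\mathsf n^{1+\alpha}\le\delta\,\mathsf n^2+C_\delta(1+\mathsf d^2)\|n\|_2^2 .
\]
We insert this in \eqref{chain} with $\Psi=n^2$, integrate in time, and absorb $\delta\int\mathsf n^2$ by the maximal theorem. We obtain
\[
\|n(t)\|_2^2+\int_0^t\|n\|_{H^\alpha}^2\le C+C\int_0^t(1+\mathsf d^2)\|n\|_2^2 .
\]
Since $\mathsf d\in L^2(0,T^*)$, Gronwall's lemma gives $\mathsf n\in L^2(0,T^*)$. By \eqref{Z}, $Z\in L^2(0,T^*;L^\infty)$.

Finally, take $\Psi_k''=6\min(n,k)$ with $\Psi_k(0)=\Psi_k'(0)=0$. Then $0\le n\Psi_k'\le3\Psi_k$, so \eqref{chain} bounds $\int\Psi_k(n)$ uniformly in $k$ and $t<T^*$. Hence $\rho$ is bounded in $L^3$, which contradicts Main Theorem~\ref{t1}.
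\end{proof}

\subsection{The proof of Main Theorem \ref{t2}(i)}

By Lemma~\ref{lglob}, it suffices to bound $S$. For $d=1$, this follows from the conservation of mass, because $\int_0^\infty\|G_\tau\|_\infty\,d\tau<\infty$.

Let $d=2$. We use Jensen's inequality and the Moser--Trudinger inequality on the torus \cite{Fo}:
\[
\int\rho w\le\int\rho\log\frac\rho M+M\log\int e^w,\qquad \log\int e^w\le\frac1{16\pi}\|\nabla w\|_2^2+\int w+C .
\]
We take $w=(1+\delta)\alpha S$, with $\delta>0$ such that $(1+\delta)\alpha\kappa M<8\pi$. This gives $\cF\ge c\int\rho\log(1+\rho)-C$. By \eqref{free},
\begin{equation}\label{llogl}
\sup_{t<T^*}\int\rho\log(1+\rho)+\int_0^{T^*}\cD\,dt\le C .
\end{equation}
Fix $T<T^*$ and let $\Sigma$ be the supremum of $|S|$ on $[0,T]\times\T^2$. We estimate $\int_0^tG_\tau*\rho(t-\tau)\,d\tau$ by splitting it at $\tau_0<1/2$ and at $1/2$. The part $\tau>1/2$ is bounded by $CM$.

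For $\tau_0<\tau<1/2$, we separate the sets $\{\rho\le\tau^{-1/2}\}$ and $\{\rho>\tau^{-1/2}\}$. By \eqref{llogl},
\[
G_\tau*\rho\le\tau^{-1/2}+\frac{C}{\tau\log(1/\tau)} .
\]
This part is therefore at most $C+C\log\log(1/\tau_0)$.

For $\tau<\tau_0$, we compare with the density at time $t$. By \eqref{time} and \eqref{llogl},
\[
\|G_\tau*(\rho(t-\tau)-\rho(t))\|_\infty\le Ce^{C\Sigma}\tau^{-1-\alpha/2}\int_{t-\tau}^t\cD^{1/2}\le Ce^{C\Sigma}\tau^{-(1+\alpha)/2}.
\]
The kernel $\mathcal K=\int_0^\infty G_\tau\,d\tau$ satisfies $e^{\mathcal K}\in L^1$. Hence $\mathcal K*\rho(t)\le\int e^{\mathcal K}+\int\rho\log(1+\rho)\le C$.

Adding the three parts, we find
\[
\Sigma\le C+C\log\log(1/\tau_0)+Ce^{C\Sigma}\tau_0^{(1-\alpha)/2}.
\]
We choose $\log(1/\tau_0)=C'(1+\Sigma)$ with $C'$ large, and obtain $\Sigma\le C+C\log(1+\Sigma)$. The constants do not depend on $T$, so $S$ is bounded.\qed

\subsection{The proof of Main Theorem \ref{t2}(ii)}

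We follow the scheme of \cite{HW}. Let $\mathsf m=\alpha\kappa M$. For a pair $\rho=Me^w/\int e^w$, $S=w/\alpha$, the free energy is
\begin{equation}\label{Fw}
\cF=M\Big(\log M-\log\int e^w+\frac1{2\mathsf m}\|w\|_{H^1}^2\Big).
\end{equation}
Let $w$ be equal to $-2\log(\delta^2+|x|^2)$ near the origin, and cut it off smoothly at a fixed distance. Then
\[
\cF=M\big(16\pi/\mathsf m-2\big)\log(1/\delta)+O(1),
\]
which tends to $-\infty$ as $\delta\to0$, since $\mathsf m>8\pi$.

Suppose that a solution has a bounded signal. By Lemma~\ref{lglob} it is global, and by \eqref{free} there are times $t_k\to\infty$ at which $\cD+\|Z\|_2\to0$. Along a subsequence, $\sqrt{n(t_k)}$ converges in $L^2$ to a constant. Also $\alpha S(t_k)$ converges weakly in $H^1$ and a.e.\ to a bounded function $w$. Thus $\rho(t_k)\to Me^w/\int e^w$ in $L^1$, and
\begin{equation}\label{mf}
-\Delta w+w=\mathsf m\,\frac{e^w}{\int e^w}.
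\end{equation}
By lower semicontinuity, the free energy of this steady state is at most $\cF(0)$.

It remains to show that \eqref{Fw} is bounded below on the solutions of \eqref{mf}. We use the following theorem of Li \cite[Theorem 0.2]{Li}. On a compact surface of unit area, let $\mathsf m>0$ with $\mathsf m\notin8\pi\mathbb N$, and let $V$ range over a bounded set of $C^1$ with a positive lower bound. Then the solutions of
\[
-\Delta\xi=\mathsf m\Big(\frac{Ve^\xi}{\int Ve^\xi}-1\Big),\qquad \int\xi=0,
\]
are uniformly bounded.

A solution of \eqref{mf} has mean $\mathsf m$, and it is bounded in $L^4$ because the right side has $L^1$ norm $\mathsf m$. The mean-zero solution $f$ of $-\Delta f=w-\mathsf m$ is therefore bounded in $C^1$. Li's theorem applies to $\xi=w-\mathsf m+f$ with $V=e^{-f}$. Hence $w$ is uniformly bounded, and \eqref{Fw} is bounded below by a constant. For data whose free energy is below this constant, the signal cannot remain bounded.\qed

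\section{Conclusion}

Strong pathway noise and slow adaptation turn run-and-tumble chemotaxis into the nonlocal equation \eqref{lim}. The order $2\alpha$ is set by the ratio of adaptation to noise, and no power law has to be built into the model. The signal enters in two ways: the factor $e^{-\alpha S}$ controls how often a burst of long runs begins, and $A_S$ governs the motion during the burst. In a fixed environment, the equilibrium density is proportional to $e^{\alpha S}$. When the cells produce the signal, the threshold for unbounded aggregation in two dimensions is the mass $8\pi/(\alpha\kappa)$.

Some questions remain. Our model neglects rotational diffusion and the finite range of methylation, both of which should cut off the longest jumps. We do not treat the endpoint $s=1$, where single runs become macroscopic and \eqref{ext} should be replaced by a kinetic problem. We also give no rate of convergence, and we do not decide whether the aggregation in Main Theorem~\ref{t2}(ii) occurs in finite or infinite time.

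\end{document}
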